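\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\mysection}[1]{\bigskip\par\refstepcounter{section}{\bf\thesection.~#1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremN}{Theorem N}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Sg{\mathfrak S}
\def\w{\omega}
\def\eps{\varepsilon}
\def\ind{\mathbf 1}
\def\dist{\operatorname{dist}}

\title{\normalsize\bf A SHORT PROOF OF THE LAW OF LARGE NUMBERS FOR\\
RANDOM WALKS IN A MIXING RANDOM ENVIRONMENT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\footnotesize
Rassoul-Agha proved that, under Kalikow's condition, a finite range random
walk in a mixing environment has a deterministic non-zero velocity, and that
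the environment seen from the walker has an invariant measure which is
absolutely continuous on half-spaces. We give a short, self-contained proof
of the whole theorem, with no regeneration times and no estimates on
densities. It suffices to find an invariant measure that fails to be singular
on a single half-space, and a count of record times provides one.
\end{quote}

\mysection{Introduction.}
A walker in a random medium learns about the medium as it moves. When the
medium is correlated, it also learns about sites it has not yet visited, and
a proof of the law of large numbers has to control this information. We show
here that very rough control is enough.

The model is as follows. Fix $\kappa>0$ and a finite set
$\mathcal R\subset\Z^d$ of steps, for instance a ball, containing the $2d$
unit vectors. Let $M$ be the largest Euclidean length of a step. An
environment $\w=(\w_x)_{x\in\Z^d}$ assigns to each site a probability vector
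$\w_x=(\pi_{x,x+z})_{z\in\mathcal R}$ with all entries at least $\kappa$.
Finite range and uniform ellipticity are thus built into the space $\Omega$
of environments, which is compact and metrizable in the product topology. The
shifts are $(T^y\w)_x=\w_{x+y}$, and $\P$ always denotes a $T$-invariant
ergodic probability measure on $\Omega$. The quenched law $P_x^\w$ is that of
the Markov chain $(X_n)_{n\ge0}$ started at $x$ with transition probabilities
$\pi_{ij}(\w)$. The annealed law $P_0=\P(d\w)P_0^\w(dX)$ is the joint law of
the environment and the walk.

For $V\subset\Z^d$ let $\Sg_V=\sigma(\w_x:x\in V)$. A function is local if it
is $\Sg_V$-measurable for a finite $V$. We fix a unit vector $\ell\in\R^d$
and write
$$S_n=X_n\cdot\ell,\qquad H_k=\{x\in\Z^d:x\cdot\ell\ge k\},\qquad
\Sg_k=\Sg_{H_k}.$$

For i.i.d.\ environments the law of large numbers is due to Solomon
\cite{solomon} when $d=1$, and to Sznitman and Zerner \cite{sz} in higher
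dimensions under the condition of Kalikow \cite{kalikow}. A recent preprint
\cite{oai}, also for i.i.d.\ environments, replaces that condition by
directional transience when $d\ge2$. For mixing environments, Comets and
Zeitouni \cite{cz} used approximate regeneration times, under a moment
assumption on them. Rassoul-Agha \cite{ra} needed no such assumption. He
extended a lemma of Kozlov \cite{kozlov} to invariant measures of the chain
$(T^{X_n}\w)$ that are absolutely continuous on every half-space, and he
built such a measure from bounds on conditional densities of Gibbs fields.
Later work weakened or removed Kalikow's condition, by means of large
deviations \cite{ra05} or of more elaborate regeneration structures
\cite{guo,guerra}.

We give a new proof of the main theorem of \cite{ra}, resting on two
observations. First, the possible long-run behaviors of a transient walk are
described by shift-invariant events that can be read off any half-space,
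however remote. An invariant measure therefore only has to be non-singular
relative to $\P$ on one remote half-space. Absolute continuity then follows
from the ergodic theorem, instead of being needed to prove it. Second, at a
positive fraction of times the whole past of the walk recedes at linear
speed, and such a past says little about a remote half-space.

The closest relative of this argument is due to Bethuelsen and V\"ollering
\cite{bv}. They treat dynamic environments, where one coordinate of the walk
is time, so that the past always recedes linearly and there is no
backtracking. They assume mixing in total variation given the environment
along a path, and obtain a law of large numbers from an invariant measure
that agrees with $\P$ on a tail $\sigma$-field. From \cite{ra} we keep the
Ces\`aro averages, their decomposition over paths, and the device of
confining the walk to a half-space. Our count of record times is the argument
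of Pliss's lemma \cite{pliss}; other counting lemmas serve a similar purpose
in \cite{zerner,guo}.

Section \ref{sec_kalikow} derives transience and the density of record times
from one inequality. Section \ref{sec_inv} proves the non-singularity
criterion, theorem \ref{criterion}. Section \ref{sec_mixing} contains the
only use of mixing. In section \ref{sec_lln} we combine the three to obtain
the main result, theorem \ref{main}.

\mysection{Kalikow's condition.}\label{sec_kalikow}
Let $D(\w)=\sum_z z\,\pi_{0z}(\w)$ be the drift, and let $T_U$ be the exit
time from $U\subset\Z^d$. By ellipticity, $E_0(T_U)<\infty$ when $U$ is
finite. Kalikow's condition asks for an $\eps>0$ such that
\begin{equation}\label{kalikow}
E_0\Big(\sum_{n<T_U}\ind(X_n=x)\,D(T^x\w)\cdot\ell\Big)\ \ge\
\eps\,E_0\Big(\sum_{n<T_U}\ind(X_n=x)\Big)
\end{equation}
for all finite connected $U\ni0$ and all $x\in U$. We use it only for boxes
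centered at $0$. Note that $\eps\le M$.

Put $\delta=\eps/12$ and $S_N^*=\max_{0\le n\le N}S_n$. Call $n\ge1$ a
\emph{record time} if $S_n-\delta n>S_m-\delta m$ for all $m<n$, that is, if
\begin{equation}\label{record}
(X_{n-j}-X_n)\cdot\ell<-\delta j\qquad\text{for }1\le j\le n.
\end{equation}

\begin{lemma}\label{records}
Under \eqref{kalikow} we have $P_0(S_n\to\infty)=1$ and, for all large $N$,
$$E_0(S_N^*)\ge2\delta N,\qquad
\sum_{n=1}^NP_0(n\text{ is a record time})\ge\frac{\delta N}{M}.$$
\end{lemma}

\begin{proof}
We use exponential weights, as in \cite[section 2]{ra}, but keep track of the
constant. Let $0<\lambda\le\eps/(2M^2)$, so that $\lambda M\le1$, and let $U$
be a box centered at $0$. The Markov property and the bound
$e^{-u}\le1-u+u^2$ for $|u|\le1$ give
\begin{align*}
-1\le E_0\big(e^{-\lambda S_{T_U}}\big)-1
&=E_0\Big(\sum_{n<T_U}e^{-\lambda S_n}
 \big(e^{-\lambda(S_{n+1}-S_n)}-1\big)\Big)\\
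&\le E_0\Big(\sum_{n<T_U}e^{-\lambda S_n}
 \big(\lambda^2M^2-\lambda D(T^{X_n}\w)\cdot\ell\big)\Big)\\
&\le-\frac{\lambda\eps}2\,E_0\Big(\sum_{n<T_U}e^{-\lambda S_n}\Big).
\end{align*}
The last step uses \eqref{kalikow}, multiplied by $e^{-\lambda x\cdot\ell}$
and summed over $x\in U$. Letting $U$ increase to $\Z^d$, we get
\begin{equation}\label{green}
E_0\Big(\sum_{n\ge0}e^{-\lambda S_n}\Big)\le\frac2{\lambda\eps}.
\end{equation}
In particular the series converges almost surely, so $S_n\to\infty$.

For large $N$ we may take $\lambda=6/(\eps N)$. By Jensen's inequality and
\eqref{green},
$$Ne^{-\lambda E_0(S_N^*)}\le N\,E_0\big(e^{-\lambda S_N^*}\big)\le N/3.$$
Hence $E_0(S_N^*)\ge1/\lambda=2\delta N$.

Finally, the running maximum of $S_n-\delta n$ starts at $0$ and increases
only at record times, each time by at most $M$. The number of record times up
to $N$ is therefore at least $(S_N^*-\delta N)/M$. Take expectations.
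\end{proof}

\mysection{On the invariant measure.}\label{sec_inv}
Neither Kalikow's condition nor mixing is assumed in this section. The
environment seen from the walker, $(T^{X_n}\w)_{n\ge0}$, is a Markov chain
with transition operator $\Pi f=\sum_z\pi_{0z}\,f\circ T^z$. An
\emph{invariant measure} will mean a probability measure that is stationary
for this chain. Define
$$\P_n(A)=P_0(T^{X_n}\w\in A),\qquad\tilde\P_N=N^{-1}\sum_{n=1}^N\P_n.$$
Since $\Omega$ is compact, $(\tilde\P_N)$ has weak limit points. Each of them
is invariant, because $\Pi$ preserves continuity and
$|\int(\Pi f-f)\,d\tilde\P_N|\le2\|f\|_\infty/N$.

We will use a classical fact of measure theory; see \cite[III.7]{dunford}.

\begin{theoremN}[Nikodym]
Let $\mu_1,\mu_2,\dots$ be probability measures on a $\sigma$-field. If
$\mu(A)=\lim_N\mu_N(A)$ exists for every $A$ in that $\sigma$-field, then
$\mu$ is a probability measure.
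\end{theoremN}

\begin{theorem}\label{criterion}
Assume that $P_0(S_n\to\infty)=1$. Assume also that there are an invariant
measure $\Q$ and a number $K$ such that
\begin{equation}\label{nonsingular}
A\in\Sg_K,\quad\P(A)=1\qquad\Longrightarrow\qquad\Q(A)>0.
\end{equation}
Then
\begin{enumerate}
\item $\tilde\P_N$ converges weakly to an invariant measure $\P_\infty$.
\item $\P_\infty\ll\P$ on $\Sg_k$, for every $k\in\R$.
\item $X_n/n\to\int D\,d\P_\infty$, $P_0$-almost surely.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $k$ and a bounded $\Sg_k$-measurable function $f$. Let
$\overline F(\w,X)$ and $\underline F(\w,X)$ be the upper and lower limits of
$N^{-1}\sum_{n=1}^Nf(T^{X_n}\w)$. Both are unchanged if we delete finitely
many initial steps of the path, or replace $(\w,X)$ by $(T^y\w,X-y)$.

\medskip
$\bullet$ \emph{The averages under $\Q$.}
Under $\Q(d\w)P_0^\w(dX)$ the chain $(T^{X_n}\w)$ is stationary, so
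$\underline F=\overline F$ almost surely, by Birkhoff's theorem. We recall
the standard argument that this limit depends only on $\w$. Let
$h(\w)=E_0^\w(\overline F)$. By the Markov property, $h(T^{X_n}\w)$ is the
conditional expectation of $\overline F$ given $\w,X_0,\dots,X_n$, so it
tends to $\overline F$ in $L^1$. By stationarity, the $L^1$ norm of
$\overline F-h(T^{X_n}\w)$ does not depend on $n$. It therefore vanishes at
$n=0$:
\begin{equation}\label{underQ}
P_0^\w\big(\underline F=\overline F=h(\w)\big)=1
\qquad\text{for $\Q$-a.e.\ }\w.
\end{equation}

\medskip
$\bullet$ \emph{Two shift-invariant events in $\Sg_K$.}
For $t\in\R$, define
$$\mathcal A^+=\{S_n\to\infty,\ \overline F>t\},\qquad
\mathcal A^-=\{S_n\to\infty,\ \underline F<t\},$$
and $B^\pm=\{\w:P_0^\w(\mathcal A^\pm)>0\}$. For every
$j\in[-\infty,\infty)$,
\begin{equation}\label{remote}
B^\pm=\bigcup_{x\in\Z^d}\big\{\w:\,
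P_x^\w(\mathcal A^\pm,\ X_n\in H_j\text{ for all }n\ge0)>0\big\}.
\end{equation}
Indeed, a path in $\mathcal A^\pm$ stays in $H_j$ from some time $m$ on.
There are countably many choices of $m$ and $X_m$, so the Markov property
gives the inclusion $\subset$. The reverse inclusion holds because, by
ellipticity, the walk from $0$ reaches any given $x$ with positive
probability.

With $j=-\infty$, \eqref{remote} shows that $B^\pm$ is shift-invariant. With
$j=K+|k|$, it shows that $B^\pm\in\Sg_K$, since both $\w_y$ and $f(T^y\w)$
are $\Sg_K$-measurable for $y\in H_j$.

\medskip
$\bullet$ \emph{The averages under $\P$.}
Let $a$ be the essential infimum of $\underline F$ and $b$ the essential
supremum of $\overline F$, both under $P_0$. Suppose that $a<t<b$ for some
$t$. Since $S_n\to\infty$ $P_0$-almost surely, $B^+$ and $B^-$ have positive
$\P$-measure. By ergodicity they have full $\P$-measure, and
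\eqref{nonsingular} gives $\Q(B^+\cap B^-)>0$. But by \eqref{underQ},
$\Q$-almost every $\w\in B^+\cap B^-$ satisfies both $h(\w)>t$ and $h(\w)<t$.
This contradiction shows that $a=b$. Calling the common value $c(f)$, we have
\begin{equation}\label{averages}
N^{-1}\sum_{n=1}^Nf(T^{X_n}\w)\to c(f)\quad P_0\text{-a.s.},
\qquad\text{and hence}\qquad\int f\,d\tilde\P_N\to c(f).
\end{equation}
This holds for every $k$ and every bounded $\Sg_k$-measurable $f$.

\medskip
$\bullet$ \emph{Convergence and absolute continuity.}
Continuous local functions determine a measure on $\Omega$, and
\eqref{averages} applies to each of them. So $(\tilde\P_N)$ has only one weak
limit point $\P_\infty$. This proves 1.

Now fix $k$ and apply \eqref{averages} to indicators. By theorem N,
$\mu(A)=\lim_N\tilde\P_N(A)$ is a probability measure on $\Sg_k$. Uniform
approximation by simple functions gives $\int f\,d\mu=c(f)$ for bounded
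$\Sg_k$-measurable $f$. Taking $f$ continuous and local, we see that
$\mu=\P_\infty$ on $\Sg_k$. If $A\in\Sg_k$ and $\P(A)=0$, then
$\P_n(A)\le\sum_x\P(T^x\w\in A)=0$ for all $n$, so $\P_\infty(A)=\mu(A)=0$.
This proves 2.

\medskip
$\bullet$ \emph{The velocity.}
Under $P_0^\w$, the process $X_n-\sum_{m<n}D(T^{X_m}\w)$ is a martingale with
bounded increments, so it is almost surely $o(n)$. The coordinates of $D$ are
continuous and local, and applying \eqref{averages} to them proves 3.
\end{proof}

\mysection{The mixing conditions.}\label{sec_mixing}
Two kinds of environments are considered in \cite{ra}. The first is
$L$-dependent in direction $\ell$: for some $L>0$,
\begin{equation}\label{gap}
\sigma(\w_x:x\cdot\ell\le0)\text{ is independent of }\Sg_L.
\end{equation}
The second satisfies the strong mixing condition of Dobrushin and Shlosman
\cite{ds}, which we need only in the following form. Write
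$\partial_rV=\{x\notin V:\dist(x,V)\le r\}$. There are constants $r,G,g>0$
such that, for all finite $\Delta\subset V$ and every $\Sg_\Delta$-measurable
$f:\Omega\to[0,1]$, the conditional expectation $\E(f\,|\,\Sg_{V^c})$ has an
$\Sg_{\partial_rV}$-measurable version $f_V$ with
\begin{equation}\label{mixing}
|f_V(\w)-f_V(\bar\w)|\le Ge^{-g\dist(x,\Delta)}
\quad\text{if $\w$ and $\bar\w$ differ only at }x\in\partial_rV.
\end{equation}
In \cite[(6.1)]{ra} the same bound is imposed on the variation distance
between the $\Delta$-marginals of a specification $(Q_V^\w)$ for $\P$. That
gives \eqref{mixing}, with $f_V(\w)=\int f\,dQ_V^\w$.

Call a finite set \emph{$\delta$-thin} if it can be written as
$\{y_1,\dots,y_n\}$ with $y_j\cdot\ell\le-\delta j$ for all $j$.

\begin{lemma}\label{thin}
Assume \eqref{gap} or \eqref{mixing}, and let $\delta>0$. There is a $K>0$
such that, for every $\delta$-thin set $\Lambda$ and every local
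$\Sg_K$-measurable $f:\Omega\to[0,1]$,
$$\E(f\,|\,\Sg_\Lambda)\ge\E(f)-\tfrac12\qquad\P\text{-a.s.}$$
\end{lemma}

\begin{proof}
Under \eqref{gap}, take $K=L$. Under \eqref{mixing}, choose $K>0$ with
$G\sum_{j\ge1}e^{-g(K+\delta j)}\le1/4$. Let $f$ depend on the finite set
$\Delta\subset H_K$, and note that $\dist(y_j,\Delta)\ge K+\delta j$. Take a
box $U\supset\Lambda\cup\Delta$ centered at $0$, and set
$V=U\setminus\Lambda$. Then $\Delta\subset V$ and
$\partial_rV\subset\Lambda\cup\partial_rU$. Changing the sites of
$\partial_rV$ one at a time, we get
$$\sup f_V-\inf f_V\le G\sum_{j\ge1}e^{-g(K+\delta j)}
+G\operatorname{card}(\partial_rU)\,e^{-g\dist(U^c,\Delta)},$$
which is at most $1/2$ when $U$ is large. Since $\Lambda\subset V^c$, both
$\E(f\,|\,\Sg_\Lambda)=\E(f_V\,|\,\Sg_\Lambda)$ and $\E(f)=\E(f_V)$ lie
between $\inf f_V$ and $\sup f_V$.
\end{proof}

\mysection{The law of large numbers.}\label{sec_lln}
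We can now prove the main theorem of \cite{ra} (theorem 3 in its arXiv
version).

\begin{theorem}\label{main}
Let $\P$ be $T$-invariant, ergodic, of finite range and uniformly elliptic.
Assume Kalikow's condition \eqref{kalikow} in direction $\ell$, and one of
the mixing conditions \eqref{gap} and \eqref{mixing}. Then
$N^{-1}\sum_{n=1}^N\P_n$ converges weakly to a probability measure
$\P_\infty$. This measure is invariant for $(T^{X_n}\w)_{n\ge0}$ and
absolutely continuous relative to $\P$ on every half-space $H_k$. Moreover,
$v=\int D\,d\P_\infty$ satisfies $v\cdot\ell>0$ and
$$P_0\Big(\lim_{n\to\infty}\frac{X_n}n=v\Big)=1.$$
\end{theorem}

\begin{proof}
Take $K$ from lemma \ref{thin}, with $\delta=\eps/12$. Let $\Q$ be a weak
limit point of $(\tilde\P_N)$. It is invariant, and we check
\eqref{nonsingular}.

Let $f:\Omega\to[0,1]$ be continuous, local and $\Sg_K$-measurable. For a
path $\gamma=(x_0,\dots,x_n)$, write
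$\pi_\gamma=\prod_{i<n}\pi_{x_i,x_{i+1}}$. Suppose that $x_0=0$ and that $n$
is a record time of $\gamma$. By \eqref{record}, the weight
$\pi_{\gamma-x_n}$ of the translated path depends only on the environment in
the $\delta$-thin set $\{x_{n-j}-x_n:1\le j\le n\}$. Shift-invariance of $\P$
and lemma \ref{thin} then give
\begin{align*}
E_0\big(f(T^{X_n}\w);\,(X_0,\dots,X_n)=\gamma\big)
&=\E(\pi_{\gamma-x_n}\,f)\\
&\ge\big(\E(f)-\tfrac12\big)^+\,P_0\big((X_0,\dots,X_n)=\gamma\big).
\end{align*}
Sum over all such paths with $1\le n\le N$, and discard the others, as we may
since $f\ge0$. By lemma \ref{records}, for large $N$,
$$\int f\,d\tilde\P_N\ge\frac\delta M\big(\E(f)-\tfrac12\big)^+,
\qquad\text{and so}\qquad
\int f\,d\Q\ge\frac\delta M\big(\E(f)-\tfrac12\big)^+.$$
The indicator of any $A\in\Sg_K$ is a limit of such functions $f$ in
$L^1(\P+\Q)$. Hence $\Q(A)\ge\delta/(2M)$ whenever $A\in\Sg_K$ and $\P(A)=1$,
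which proves \eqref{nonsingular}.

By lemma \ref{records} we also have $S_n\to\infty$ almost surely, so theorem
\ref{criterion} applies. It gives every assertion except $v\cdot\ell>0$. For
that one, note that $S_N^*/N\to(v\cdot\ell)^+$ almost surely and boundedly.
Since $E_0(S_N^*)\ge2\delta N$ for large $N$, we conclude that
$v\cdot\ell\ge2\delta$.
\end{proof}

\begin{remark}
The proof in \cite{ra} bounds the conditional densities of Gibbs fields,
estimates occupation times of slabs, and extracts the part of a limit measure
that is absolutely continuous on all half-spaces. It then shows that this
part is invariant, equivalent to $\P$ on half-spaces, ergodic and unique.
None of these steps is needed above. In particular, the field need not come
from a bounded interaction: the variation bound \eqref{mixing} is enough.
\end{remark}

\end{document}
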